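\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}             {Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}    [Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title[F-S indicators, tame blocks]{Frobenius-Schur indicators of characters in blocks with quaternion or semidihedral defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $B$ be a real $2$-block whose defect groups are generalized quaternion or semidihedral. These are the tame blocks whose Frobenius-Schur indicators were not known. We compute the indicators from the extended defect group and from generalized decomposition numbers. In one configuration these data determine only the product of two indicators, and an example shows that both possibilities occur.

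For a real $2$-block with abelian defect groups, we show that either none or exactly half of the real irreducible characters have indicator $-1$.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction and main results}

For a generalized character $\chi$ of a finite group $G$, and a group $T$ containing $G$ with index $2$, put
$$
\epsilon(\chi):=\frac{1}{|G|}\sum_{g\in G}\chi(g^2),\qquad
\epsilon_{T/G}(\chi):=\frac{1}{|G|}\sum_{t\in T\backslash G}\chi(t^2).
$$
These are the Frobenius-Schur (F-S) indicator and the Gow indicator of $\chi$. On irreducible characters both take values in $\{0,\pm1\}$. The first is non-zero precisely when $\chi=\ov\chi$, and the second precisely when $T\backslash G$ conjugates $\chi$ to $\ov\chi$.

R. Gow \cite{G1,G2} attached to each real $2$-block $B$ an extended defect group $E$, which contains a defect group $D$. We call $(D,E)$ a defect pair of $B$. We take $E=D\times C_2$ for the principal block, so that $|E:D|=2$ in all cases. The basic problem is to compute the F-S indicators in $B$ from $(D,E)$ and the decomposition numbers.

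J. Murray solved this problem for cyclic, Klein-four and dihedral defect groups \cite{M2,M3}. B. Sambale \cite{S2} showed which of the dihedral patterns occur, and proposed the same analysis for the other tame blocks. For these he proved that the real characters of height $0$ have indicator $+1$, and he settled part of the case $D\cong Q_8$. In this paper we treat all generalized quaternion and semidihedral defect groups.

Let $D$ be such a group, of order $2^n\geq16$, with central involution $z$. J. Olsson \cite{O} showed that $B$ has four irreducible characters of height $0$, and one character $\chi_\lambda$ of height $1$ for each non-linear $\lambda\in\op{Irr}(D)$. There is one further character, of height $n-2$, for each class of essential subgroups $U\cong Q_8$ in the fusion system of $B$. We call these characters {\em special}. There are at most two of them.

The faithful irreducible characters of $D$ are Galois conjugate. So they have a common Gow indicator $\mu$ with respect to $E$. It is listed in Lemma \ref{L:types}. If $\mu=0$ then $\op{C}_E(U)$ has order $4$. We then set $\omega_U=+1$ if this group is a Klein-four group and $\omega_U=-1$ if it is cyclic.

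\begin{Theorem}\label{T:main}
Let $B$ be a real $2$-block of $G$ with defect pair $(D,E)$, where $D$ is generalized quaternion or semidihedral of order at least $16$.
\begin{itemize}
\item[(i)] $\epsilon(\chi_\lambda)=\epsilon_{E/D}(\lambda)$. This equals $\mu$ if $\lambda$ is faithful and $+1$ otherwise.
\item[(ii)] The real characters of height $0$ have indicator $+1$. All special characters and all characters of height $0$ are real, except in the following two cases. In both, $D$ is quaternion, exactly two characters of height $0$ are real and no special character is real.
\begin{itemize}
\item[(a)] $E$ has maximal class, and $B$ is nilpotent or has the decomposition matrix of the principal block of some $\op{SL}_2(q)$, $q\equiv1\Mod4$.
\item[(b)] $E$ does not have maximal class, and $B$ has the decomposition matrix of the principal block of some $\op{SL}_2(q)$, $q\equiv3\Mod4$.
\end{itemize}
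\item[(iii)] If $\mu\ne0$ then each real special character has indicator $\mu$.
\item[(iv)] Suppose that $\mu=0$, that $B$ has a special character and that $z\in\op{Z}(G)$. Then the block of $G/\langle z\rangle$ dominated by $B$ has a character $\pm\theta$ of height $0$ such that $\theta$ has generalized decomposition number $1$ at every non-trivial subsection. Let $\kappa_\psi$ be the sign of $\sum_g\psi(g)\ov\theta(g)$, where $g$ ranges over the $2$-regular elements of $G$. Then
$$
\sum_\psi\kappa_\psi\,\epsilon(\psi)=\sum_U\omega_U,
$$
where $\psi$ ranges over the special characters and $U$ over the classes of essential quaternion subgroups.
\end{itemize}
\end{Theorem}

Theorem \ref{T:passing} removes the hypothesis $z\in\op{Z}(G)$, and Proposition \ref{P:Q8} deals with $D\cong Q_8$. When there are two real special characters, (iv) gives only the product of their indicators. Example 3 shows that the defect pair and the generalized decomposition matrix do not determine more than this.

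The method comes from Murray's paper \cite{M4} on blocks with cyclic defect for odd primes. There Brauer's local-to-global formula is read against the generalized decomposition matrix, and the local value turns out to be a Gow indicator of the canonical character. We lift the canonical character to a self-adjoint source idempotent, which makes Gow indicators of $D$ available for all heights. Brauer's formula then decides which characters are real. For (iv) we use, in addition, that the involutions of $G/\langle z\rangle$ which lift to involutions afford a permutation character.

The same idempotent gives a result for abelian defect groups. Gow \cite[5.6]{G1} showed that such a block has a character with indicator $-1$ if and only if $E$ does not split over $D$. Sambale \cite{S1} counted these characters when the block is nilpotent.

\begin{Theorem}\label{T:abelian}
Let $B$ be a real $2$-block with defect pair $(D,E)$, where $D$ is abelian and $E$ does not split over $D$. Then exactly half of the real irreducible characters in $B$ have F-S indicator $-1$.
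\end{Theorem}

We refer to \cite{L} for subpairs, fusion systems, source idempotents and the Brou\'e-Puig $*$-construction. Throughout, $\cO$ is a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $2$. Its field of fractions $K$ has characteristic $0$ and is large enough for all groups that occur. We write $\chi^0$ for the restriction of $\chi$ to the $2$-regular elements, and $\langle\ ,\,\rangle^0$ for the part of the inner product coming from these elements.

\section{Examples}\label{S:examples}

The examples below concern the special characters when $\mu=0$.

\medskip
{\bf Example 1:} Take the principal blocks of $\op{GL}_2(3)$ and of the double cover $2.S_5$ with semidihedral Sylow $2$-subgroups. They have the same defect pair and the same fusion system, with $\mu=0$, $\omega_U=+1$ and $\theta=1$. Each has one special character $\psi$, of degree $4$. The sum of $\psi$ over the $2$-regular elements is $4+8=12$ in the first group and $4-40-24=-60$ in the second. So $\epsilon(\psi)$ is $+1$ and $-1$, respectively. In particular this indicator is not an invariant of the $2$-local structure.

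\medskip
{\bf Example 2:} The involution centralizers of $\op{PSL}_3(3)$ and $\op{PSU}_3(5)$ are the two groups of Example 1. The special characters in the principal blocks have degrees $12$ and $20$. The formula of Theorem \ref{T:passing} reads $2\epsilon(\psi)=4-0-2$ in the first case and $2\epsilon(\psi)=0-0-2$ in the second. This recovers the known indicators $+1$ and $-1$.

\medskip
{\bf Example 3:} We use a construction from \cite{S2}. Let $S$ be either double cover of $S_7$, and let $G$ consist of the pairs in $S\times S_3$ whose entries have equal sign. Let $\zeta$ be a non-trivial linear character of $A_3$. The characters $(\chi\times\zeta){\uparrow^G}$, for $\chi$ in the principal $2$-block of $2.A_7$, form a real block $B$. Their indicators are $\epsilon_{S/2.A_7}(\chi)$. The defect pair is isomorphic to a pair of Sylow $2$-subgroups of $2.A_7$ and $S$, with $D\cong Q_{16}$.

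The two faithful characters of degree $14$ of $2.A_7$ are real and are fused in $S$. So $\mu=0$. By Lemma \ref{L:types}, the two choices of $S$ give isomorphic defect pairs. They also give the same generalized decomposition matrix, namely that of $2.A_7$.

The special characters come from characters of $2.A_7$ of degrees $20$ and $36$. For $\theta=(1\times\zeta){\uparrow^G}$ their signs $\kappa_\psi$ are $-1$ and $+1$. Also $\sum\omega_U=0$. So they have equal non-zero indicators. Changing $S$ multiplies the square of each odd element by $z$, and hence negates both indicators. Thus both $(+1,+1)$ and $(-1,-1)$ occur.

\section{General results}\label{S:general}

Following \cite{M1}, we let $\hat G=G\times\langle\sigma\rangle$ act on $\cO G$. Here $G$ acts by conjugation and $\sigma$ acts as the $\cO$-linear map $x\mapsto x^o$ which inverts each group element. We write $x^{[e]}$ for this action. So $x^{[e]}=t^{-1}x^ot$ if $e=t\sigma$, while $u^e=u^t$ denotes conjugation in $\hat G$. The {\em support} of $x\in\cO G$ is the support of its image in $kG$.

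Let $B$ be a real block with idempotent $1_B$. In the proofs, a {\em defect pair} of $B$ means a pair $(D,E)$ such that $E\leq\hat G$, $D=E\cap G$ is a defect group of $B$, $|E:D|=2$ and $E$ fixes an element of the support of $1_B$. Gow's pair has these properties: take $x$ in a real defect class of $B$, and let $E$ be a Sylow $2$-subgroup of its stabilizer in $\hat G$. We call the elements of $E\backslash D$ {\em outer}.

Block idempotents are supported on $2$-regular elements, and these remain distinct modulo a central $2$-subgroup $Z$. So $(D/Z,E/Z)$ is a defect pair of the block of $G/Z$ dominated by $B$.

\begin{Lemma}\label{L:source}
There is a maximal $B$-subpair $(D,B_D)$ such that $E$ fixes $1_{B_D}$ and an element of its support. For each such $B_D$ there is a source idempotent $i$ of $B$, belonging to $(D,B_D)$, such that $E$ fixes $i$ and an element of its support.
\end{Lemma}
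\begin{proof}
Let $e$ be outer. It acts on $k\op{C}_G(D)$ as an anti-automorphism whose square is the identity. Call the elements $y+y^{[e]}$ traces. The support of a trace contains no $e$-fixed element. So some block summand $B_D$ of $\op{Br}_D(1_B)$ is fixed by $e$ and has an $e$-fixed element in its support.

The image of $B_D$ in $k[\op{C}_G(D)/\op{Z}(D)]$ is a matrix algebra $M$, which affords the canonical character. The support of $1_M$ contains an $e$-fixed element, so $1_M$ is not a trace. Now $e$ acts on $M$ as the adjoint map of a symmetric bilinear form. This form is not alternating, as a symplectic basis would exhibit $1_M$ as a trace. The orthogonal projection onto a non-isotropic line is thus an $e$-fixed idempotent $p\in M$ of rank $1$.

Set $A=(\cO G1_B)^D$. The surjection $A\to M$ commutes with $e$. So $A/J(A)=M\times M'$, with both factors stable under $e$. Let $x\in A$ lift $(p,0)$. Then $y=xx^{[e]}$ is $e$-fixed and also lifts $(p,0)$. Hence some idempotent $i\in\cO[y]$ lifts $(p,0)$. It is an $E$-fixed source idempotent. If no element of its support were $E$-fixed, then $\op{Br}_D(i)$, and hence $p$, would be a trace. This is impossible, as $p$ has matrix trace $1$.
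\end{proof}

Fix $B_D$ and $i$. Let $\cF$ be the fusion system of $B$ on $D$, and let $(R,B_R)$ be the subpair contained in $(D,B_D)$, for $R\leq D$. So $\op{Br}_R(i)$ is a non-zero idempotent in $B_R$. As $i$ is $E$-fixed, $B_{R^e}=B_R^{[e]}$ for $e\in E$. In particular conjugation by $E$ preserves $\cF$.

\begin{Lemma}\label{L:local}
Let $R\leq D$ and $\op{C}_G(R)\leq L\leq\op{N}_G(R)$, with $|L:\op{C}_G(R)|$ a power of $2$. Let $A$ be the block of $L$ covering $B_R$. Suppose that $P\leq E\cap(L\times\langle\sigma\rangle)$ contains an outer element, and that $P\cap D$ is a defect group of $A$. Then $A$ is real, with defect pair $(P\cap D,P)$.
\end{Lemma}
\begin{proof}
The idempotent $j=\op{Br}_R(i)$ is $P$-fixed and satisfies $j1_A=j$ in $kL$. So $P$ fixes $1_A$, whence $A$ is real. Suppose that $P$ fixes no element of the support of $1_A$. Then $1_A$ is a sum of relative traces $\op{Tr}_{P'}^P(y)$ in $kL$, with $P'<P$. So $j=j1_Aj$ is the sum of the $\op{Tr}_{P'}^P(jyj)$. But the support of $j$ contains an $E$-fixed element, a contradiction.
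\end{proof}

If $V$ affords $\chi\in\op{Irr}(B)$, then $iV$ affords the character $X_\chi(u):=\chi(iu)$ of $D$. We use two standard facts \cite{L}. First, the $2$-part of $X_\chi(1)$ is $2^h$, where $h$ is the height of $\chi$. Second,
\begin{equation}\label{E:Puig}
X_\chi(u)=\sum_{\varphi\in\op{IBr}(B_u)}d^u_{\chi,\varphi}\,m_\varphi,
\end{equation}
where $B_u=B_{\langle u\rangle}$ and $m_\varphi$ is the rank of $\op{Br}_{\langle u\rangle}(i)$ on the simple module $\varphi$. If $B_u$ has only one simple module we write $X_\chi(u)=d^u(\chi)m_u$. Here $m_u$ depends only on $\langle u\rangle$. It is odd, as we see by taking $\chi$ of height $0$.

For a class function $\lambda$ of $D$ and an outer $e$, set $\lambda^\tau(u):=\lambda(u^{[e]})$. An irreducible $\lambda$ has non-zero Gow indicator if and only if $\lambda^\tau=\lambda$. As $\ov\chi(x)=\chi(x^{[e]})$ for $x\in\cO G$, we have
\begin{equation}\label{E:conj}
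X_{\ov\chi}=X_\chi^\tau.
\end{equation}

Fix an outer $e$. A {\em form of sign $s$} on a $KD$-module is a non-degenerate bilinear form $f$ such that
$$
f(uv,w)=f(v,u^{[e]}w)\quad\mbox{for $u\in D$},\qquad f(w,v)=s\,f(v,e^{-2}w).
$$
Signs multiply under tensor products. The next lemma plays the part which the Thompson-Willems theorem has in \cite{M4}.

\begin{Lemma}\label{L:parity}
Let $\chi\in\op{Irr}(B)$ be real and let $\lambda=\lambda^\tau\in\op{Irr}(D)$.
\begin{itemize}
\item[(a)] $iV$ has a form of sign $\epsilon(\chi)$, and the module of $\lambda$ has a form of sign $\epsilon_{E/D}(\lambda)$.
\item[(b)] If $W$ has a form of sign $s$ and contains $\lambda$ with odd multiplicity, then $s=\epsilon_{E/D}(\lambda)$.
\end{itemize}
In particular $\epsilon(\chi)=\epsilon_{E/D}(\lambda)$ if $\langle X_\chi,\lambda\rangle$ is odd.
\end{Lemma}
\begin{proof}
Let $e=t\sigma$, let $f_0$ be a non-degenerate $G$-invariant form on $V$, and put $f(v,w)=f_0(v,tw)$. Then $f(xv,w)=f(v,x^{[e]}w)$ for $x\in\cO G$, and $f(w,v)=\epsilon(\chi)f(v,t^{-2}w)$. As $i^{[e]}=i$, the restriction of $f$ to $iV$ is non-degenerate.

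Next form $C_3\rtimes E$, where $D$ is the kernel of the action, and let $\zeta$ be a faithful linear character of $C_3$. The character induced from $\zeta\times\lambda$ is irreducible, with F-S indicator $\epsilon_{E/D}(\lambda)$. The argument above, with the idempotent of $\zeta$ in place of $i$, gives the form on the module $W_\lambda$ of $\lambda$. This proves (a).

The $\lambda$-isotypic part $W_\lambda\otimes W'$ of $W$ is non-degenerate. By Schur's lemma its form is the product of the form on $W_\lambda$ and a form $f'$ on $W'$, with $f'(w,v)=s\,\epsilon_{E/D}(\lambda)f'(v,w)$. If $\dim W'$ is odd then $f'$ is not alternating. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abelian}]
All characters in $B$ have height $0$, by \cite{KM}. Let $\chi$ be real and let $e$ be outer. The constituents of $X_\chi$ which are not $\tau$-fixed come in pairs $\lambda,\lambda^\tau$, and $\lambda(e^2)\lambda^\tau(e^2)=1$. A $\tau$-fixed constituent has $\lambda(e^2)=\epsilon_{E/D}(\lambda)$. It has even multiplicity if this sign is $-\epsilon(\chi)$. As $X_\chi(1)$ is odd, we get
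$$
\epsilon(\chi)=(\det X_\chi)(e^2).
$$
By \cite[5.6]{G1} some $\chi_1\in\op{Irr}(B)$ has indicator $-1$. Put $\lambda=\det X_{\chi_1}$. This linear character is $\tau$-fixed, with $\lambda(e^2)=-1$. It is also invariant under $\op{N}_G(D,B_D)$, because the conjugacy class of $i$ in $(\cO G)^D$ is. So $\lambda$ is $\cF$-stable, and $\chi\mapsto\lambda*\chi$ permutes $\op{Irr}(B)$. This permutation commutes with complex conjugation, and $X_{\lambda*\chi}=\lambda X_\chi$. So it changes the sign of each non-zero indicator.
\end{proof}

Brauer's formula \cite[(4A)]{B1} states that for $u\in D$ and $\varphi\in\op{IBr}(B_u)$
\begin{equation}\label{E:Brauer}
\sum_{\chi\in\op{Irr}(B)}\epsilon(\chi)d^u_{\chi,\varphi}=\sum_{\chi'\in\op{Irr}(B_u)}\epsilon(\chi')d^u_{\chi',\varphi}.
\end{equation}
We write $w(u)$ for this number when $B_u$ has one simple module. The next lemma evaluates it in the cases that we need. Compare \cite{M3} for dihedral groups and \cite{S1,S2} for abelian groups.

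\begin{Lemma}\label{L:nilpotent}
Suppose that $B$ is nilpotent and that $D$ has a cyclic subgroup of index at most $2$. Choose $\chi_0\in\op{Irr}(B)$ of height $0$ with $\epsilon(\chi_0)=+1$, as in \cite[5.1]{G1}. Then $\epsilon(\lambda*\chi_0)=\epsilon_{E/D}(\lambda)$ for $\lambda\in\op{Irr}(D)$. If $u\in D\cap\op{Z}(G)$, then $w(u)$ is the number of outer elements whose square is $u$.
\end{Lemma}
\begin{proof}
By \cite{BP}, the $\lambda*\chi_0$ are the irreducible characters in $B$, and $X_{\lambda*\chi_0}=\lambda X$, where $X=X_{\chi_0}$. As $X(1)$ is odd, $X$ is a unit in the local ring $\mathbb{Z}_{(2)}\op{Irr}(D)$. So \eqref{E:conj} shows that $\lambda*\chi_0$ is real if and only if $\lambda^\tau=\lambda$.

Suppose that $\lambda^\tau=\lambda$ and $\epsilon(\lambda*\chi_0)\ne\epsilon_{E/D}(\lambda)$. By Lemma \ref{L:parity}(a), the module affording $\lambda X$ has forms of both signs. So its $\tau$-fixed constituents have even multiplicity, and $\lambda X=\rho+\rho^\tau$ for some character $\rho$. Then $\lambda=\rho'+\rho'^\tau$, where $\rho'=\rho X^{-1}$. Comparing the coefficients of $\lambda$ gives a contradiction.

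Now let $u$ be central, acting on the module of $\chi_0$ as $s=\pm1$. By column orthogonality in $D$,
$$
w(u)=s\sum_\lambda\epsilon_{E/D}(\lambda)\lambda(u)=s\,|\{e\in E\backslash D\mid e^2=u^{-1}\}|.
$$
If $e^2=u^{-1}$ for an outer $e$, the module of $X$ has a non-degenerate form with $f(w,v)=sf(v,w)$. Its dimension is odd, so $s=1$. Inverting the elements $e$ completes the proof.
\end{proof}

\section{The defect pair and the decomposition numbers}\label{S:tame}

Until further notice $D=\langle a,b\rangle$ has order $2^n\geq16$, and $C=\langle a\rangle$ has index $2$ in $D$. Either $b^2=z$ and $a^b=a^{-1}$, or $b^2=1$ and $a^b=a^{-1}z$. Put $Z=\langle z\rangle$, and let $c\in C$ have order $4$.

\begin{Lemma}\label{L:types}
There is an outer element $e$ such that $E$ is of one of the following types.
\begin{itemize}
\item[I.] $a^e=a$, $b^e=b$ and $e^2\in Z$.
\item[II.] $a^e=az$, $b^e=b$ and $e^2\in Z$.
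\item[III.] $D$ is quaternion, $\langle e^2\rangle=C$ and $E$ is quaternion or semidihedral.
\end{itemize}
The non-linear unfaithful irreducible characters of $D$, and the $\tau$-fixed linear characters, have Gow indicator $+1$. The value of $\mu$ is:
$$
\begin{array}{l|cccccc}
&\mathrm{I},\,e^2=1&\mathrm{I},\,e^2=z&\mathrm{II},\,e^2=1&\mathrm{II},\,e^2=z&E\cong Q&E\cong SD\\\hline
D\cong Q&-1&+1&0&0&-1&+1\\
D\cong SD&0&0&+1&-1&&
\end{array}
$$
If $D$ is quaternion, all pairs of type II are isomorphic.
\end{Lemma}
\begin{proof}
Let $e$ be outer. No element of $D\backslash C$ acts on $C$ as a square in $\op{Aut}(C)$. So $e^2\in C$. Multiplying $e$ by an element of $D$, we may assume that $a^e\in\{a,az\}$ and $b^e\in\{b,ab\}$. If $b^e=b$ then $e^2\in Z$, and we have type I or II.

Suppose that $b^e=ab$. Then $D$ is quaternion, and $b^{e^2}\in a^2Zb$ shows that $e^2$ generates $C$. So $a^e=a$, $b^{e^2}=a^2b$ and $e^2\in a^{-1}Z$. Hence $beb^{-1}=ea\in e^{-1}Z$, which is type III.

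The indicators follow by evaluating the characters on the squares of the elements $a^je$ and $a^jbe$. For the last claim, replace $(b,e)$ by $(ab,ce)$. This multiplies $e^2$ by $z$.
\end{proof}

We now recall results of Brauer \cite{B3} and Olsson \cite{O}. We will need them also for dihedral $D$ of order at least $8$, with $C$ its cyclic maximal subgroup. Put $Z_0=1$ in the dihedral case and $Z_0=Z$ otherwise. Let $\op{sgn}$ be the linear character of $C$ of order $2$.

Each $u\in D\backslash C$ lies in a unique Klein-four or $Q_8$ subgroup, according as $u$ has order $2$ or $4$. These subgroups form two classes, and they are the only candidates for essential subgroups. The number $\ell(B)-1$ is the number of essential classes.

Let $\cR$ consist of $C\backslash Z_0$ and the elements of $D\backslash C$ which lie in no essential subgroup. Every element of $D$ is $\cF$-conjugate into $Z_0\cup\cR$. Two elements of $Z_0\cup\cR$ are $\cF$-conjugate only if they are $D$-conjugate. For $u\in\cR$, the block $B_u$ is nilpotent with defect group $\op{C}_D(u)$.

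The characters of height $0$ can be written as $\delta_j\theta_j$, $j=1,\dots,4$, with signs $\delta_j$, so that for $u\in C\backslash Z_0$
\begin{equation}\label{E:rows}
\begin{gathered}
d^u(\theta_1)=d^u(\theta_2)=s_u,\qquad d^u(\theta_3)=d^u(\theta_4)=s_u\op{sgn}(u),\\
d^u(\chi_\lambda)=\delta_\lambda s_u\lambda(u),\qquad d^u(\psi)=0\quad\mbox{for special $\psi$}.
\end{gathered}
\end{equation}
Here $\delta_\lambda$ and $s_u$ are signs, and $s_u$ depends only on the order of $u$. For $u\in\cR\backslash C$ we have $d^u(\theta_1)=-d^u(\theta_2)=\pm1$ and $d^u(\theta_3)=-d^u(\theta_4)=\pm1$, and the other entries of the column are $0$. We call $\{\theta_1,\theta_2\}$ and $\{\theta_3,\theta_4\}$ the two {\em pairs}.

Let $\rho$ be a column of the generalized decomposition matrix at an element of $Z_0$. It is orthogonal to the columns \eqref{E:rows}. So the function
$$
\rho(\theta_1+\theta_2)1_C+\rho(\theta_3+\theta_4)\op{sgn}+\sum_\lambda\delta_\lambda\rho(\chi_\lambda)\lambda{\downarrow_C}
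$$
vanishes off $Z_0$. Thus the coefficient of a linear character of $C$ depends only on its restriction to $Z_0$. As degrees are positive, all faithful $\lambda$ have the same sign $\delta_\lambda$, as do all $\lambda$ which are trivial on $Z_0$. We normalize so that the latter sign is $+1$. Then for $\lambda$ trivial on $Z_0$
\begin{equation}\label{E:pairs}
\rho(\theta_1+\theta_2)=\rho(\theta_3+\theta_4)=\rho(\chi_\lambda).
\end{equation}

Suppose that $B$ has a special character and no essential Klein-four subgroup. Then its decomposition matrix has one of the following lists of rows; see \cite{O} and the tables in \cite{Er} or \cite{Mac}.
$$
\begin{array}{l|l|l|l}
&\mbox{height $0$}&\mbox{height $1$}&\mbox{special}\\\hline
\ell(B)=2&10,\ 10,\ 11,\ 11&21&01\\
\ell(B)=2&10,\ 10,\ 11,\ 11&01&21\\
\op{SL}_2(q),\ q\equiv1\Mod4&100,\ 110,\ 101,\ 111&211&010,\ 001\\
\op{SL}_2(q),\ q\equiv3\Mod4&100,\ 010,\ 001,\ 111&011&110,\ 101\\
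2.A_7&100,\ 110,\ 101,\ 111&010&001,\ 211
\end{array}
$$
The relation \eqref{E:pairs} for the ordinary columns now implies, by inspection, that
\begin{equation}\label{E:special}
\begin{array}{ll}
\psi^0=\pm(\theta_1-\theta_2)^0=\pm(\theta_3-\theta_4)^0,&\mbox{if $\ell(B)=2$},\\
\psi_1^0=\pm(\theta_1-\theta_3)^0,\quad\psi_2^0=\pm(\theta_1-\theta_4)^0,&\mbox{if $\ell(B)=3$},
\end{array}
\end{equation}
for a suitable ordering of $\psi_1,\psi_2$. In the last three lines of the table, the number of pairs containing a negative $\delta_j$ is $0$, $1$ and $2$, respectively. No pair contains two.

Return to quaternion or semidihedral $D$. The block $B_z$ of $\op{C}_G(z)$ has defect pair $(D,E)$, by Lemma \ref{L:local}, and we use the same $B_D$ for it. It has the same essential $Q_8$ subgroups as $B$, and no essential Klein-four subgroup. For $\chi\in\op{Irr}(B)$ put $\chi^{(z)}=\sum d^z_{\chi,\varphi}\varphi$, where $\varphi$ ranges over $\op{IBr}(B_z)$.

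If $B$ has one special character then $\ell(B_z)=2$. The restrictions to $2$-regular elements of the two members of a pair of $B_z$ then form a basis $\xi,\eta$ of $\mathbb{Z}\op{IBr}(B_z)$. Define
$$
\alpha(x\xi+y\eta)=x+y,\qquad\beta(x\xi+y\eta)=x-y.
$$

\begin{Lemma}\label{L:beta}
Suppose that $B$ has exactly one special character. Then $|\beta(\chi^{(z)})|$ is $1$, $0$ or $2$, according as $\chi$ has height $0$, has height $1$ or is special.
\end{Lemma}
\begin{proof}
Write $\alpha_\chi,\beta_\chi$ for the coordinates of $\chi^{(z)}$. They are integers of equal parity. The orthogonality relations, and the first two lines of the table for $B_z$, give
$$
\sum\alpha_\chi^2=2^n,\qquad\sum\beta_\chi^2=8,\qquad\sum\alpha_\chi\beta_\chi=0.
$$
So $2^n$ times the contribution of $(z,B_z)$ to $\langle\chi,\chi_0\rangle$ is $\alpha_\chi\alpha_{\chi_0}+2^{n-3}\beta_\chi\beta_{\chi_0}$. If $\chi_0$ has height $0$, this number has $2$-adic valuation equal to the height of $\chi$, by \cite[(5G), (5H)]{B2}.

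It follows that $\alpha_\chi$ is odd in height $0$, and $\alpha_\chi\equiv2\Mod4$ in height $1$. These characters already contribute $4+4(2^{n-2}-1)=2^n$ to the first sum. So the special character has $\alpha_\psi=0$, and hence $\beta_\psi$ is even and non-zero. The second sum gives the result.
\end{proof}

\section{The characters of height $0$ and $1$}\label{S:heights}

\begin{Lemma}\label{L:odd}
Let $\chi\in\op{Irr}(B)$ be real, and suppose that $\nu\in\op{Irr}(C)$ has odd multiplicity in $X_\chi{\downarrow_C}$. Then $\epsilon(\chi)=+1$ if $\nu$ is not faithful. If $\nu$ is faithful and $\mu\ne0$ then $\epsilon(\chi)=\mu$.
\end{Lemma}
\begin{proof}
If $\nu{\uparrow^D}$ is irreducible, apply Lemmas \ref{L:parity} and \ref{L:types}. Otherwise $\nu{\uparrow^D}$ is $\tau$-fixed and is a sum of two linear characters. Exactly one of them has odd multiplicity in $X_\chi=X_\chi^\tau$. So that one is $\tau$-fixed, and the same lemmas apply.
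\end{proof}

\begin{proof}[Proof of part (i) of Theorem \ref{T:main}]
The rows \eqref{E:rows} of the $\chi_\lambda$ are distinct. For if $\lambda$ is faithful then $\lambda(az)=-\lambda(a)\ne0$, otherwise $\lambda(az)=\lambda(a)$, and $\delta_\lambda$ is constant in each of these two cases. So \eqref{E:conj} gives $\ov{\chi_\lambda}=\chi_{\lambda^\tau}$. We may therefore assume that $\lambda^\tau=\lambda$. Write $\lambda=\nu{\uparrow^D}$ and $X=X_{\chi_\lambda}{\downarrow_C}$.

Suppose that $\lambda$ is faithful. Then $\nu^b\ov\nu$ has order at least $4$, so it sums to $0$ over the generators of $C$. Hence
$$
\langle X,\nu-\nu\op{sgn}\rangle=\pm m_a\frac{2}{|C|}\sum_{j\ \mathrm{odd}}(\nu+\nu^b)(a^j)\,\ov\nu(a^j)=\pm m_a.
$$
This is odd. As $\nu$ and $\nu\op{sgn}$ are faithful, Lemma \ref{L:odd} gives $\epsilon(\chi_\lambda)=\mu$.

Suppose that $\lambda$ is not faithful. Let $X_+$ be the part of $X$ which is trivial on $Z$. By \eqref{E:rows}, $X_+$ and $X$ agree on $C\backslash Z$. Choose $u\in C$ such that $\nu(u)$ has order $4$. Then $u,u^2\notin Z$, and $X_+(u)=0$ while $X_+(u^2)=\pm2m_{u^2}$. All values of a character of $C$ are congruent modulo $J(\cO)$. So $X_+$ is not twice a character, and Lemma \ref{L:odd} gives $\epsilon(\chi_\lambda)=+1$.
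\end{proof}

\begin{proof}[Proof of part (ii) of Theorem \ref{T:main}]
Let $\chi$ be real of height $0$. The faithful characters of $C$ occur in $X_\chi$ in $D$-conjugate pairs. So an unfaithful one has odd multiplicity, and $\epsilon(\chi)=+1$. This recovers a result of \cite{S2}.

By \eqref{E:conj} and \eqref{E:rows}, complex conjugation preserves each pair. It can interchange the members of a pair only if their signs $\delta_j$ are equal. It cannot do so for both pairs, by \cite[5.1]{G1}.

\medskip
{\bf Case 1:} $\ell(B)\leq2$. Then there is $u\in\cR\backslash C$. In types I and II, $u^{[e]}$ is $D$-conjugate to $u$. As the members of a pair differ at $u$, all four $\theta_j$ are real. A special character is unique, and so is real.

In type III, $e$ interchanges the two classes of $Q_8$ subgroups and preserves $\cF$. So $B$ is nilpotent. Exactly two linear characters of $D$ are $\tau$-fixed, and Lemma \ref{L:nilpotent} gives the result.

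\medskip
{\bf Case 2:} $\ell(B)=3$ and $D$ is semidihedral. There is one special character. By Case 1, the basis $\xi,\eta$ for $B_z$ is real. So $\ov\chi^{(z)}=\chi^{(z)}$ for all $\chi$. By \eqref{E:pairs} and Lemma \ref{L:beta}, the members of a pair have opposite non-zero values of $\beta$. So they are not complex conjugate.

\medskip
{\bf Case 3:} $\ell(B)=3$ and $D$ is quaternion. Put $x=\epsilon(\theta_1+\theta_2)$ and $y=\epsilon(\theta_3+\theta_4)$. A pair with a negative sign is real, and its sum has indicator $0$. For a pair with two positive signs, this indicator is $2$ or $0$, according as the pair is real or not.

On $C\backslash Z$ the faithful $\lambda$ sum to $0$, and the non-linear unfaithful $\lambda$ sum to $-1-\op{sgn}$. So (i) and \eqref{E:rows} give
$$
w(a)=\pm(x-y),\qquad w(a^2)=\pm(x+y-2).
$$
In type I, no outer element has square $a$. So $w(a)=0$, by Lemmas \ref{L:local} and \ref{L:nilpotent}. In type II the block $B_a$ is not real, as otherwise $a^e=az$ would be $\cF$-conjugate to $a$. So again $w(a)=0$, by \eqref{E:Brauer}. Thus $x=y$ in both types. It follows that there is a non-real pair if and only if exactly one pair has a negative sign.

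In type III no outer element has square $a^2$. So $w(a^2)=0$ and $x+y=2$. Now there is a non-real pair if and only if no pair has a negative sign.

Finally, \eqref{E:pairs} and \eqref{E:special} show that conjugation fixes $\psi_1$ and $\psi_2$ if both pairs are real, and interchanges them otherwise.
\end{proof}

\begin{proof}[Proof of part (iii) of Theorem \ref{T:main}]
Let $\psi$ be real and special. Then $X_\psi$ vanishes on $C\backslash Z$. So all unfaithful characters of $C$ have the same multiplicity $k_+$ in $X_\psi{\downarrow_C}$, and all faithful ones have the same multiplicity $k_-$. Now $X_\psi(1)=2^{n-2}(k_++k_-)$ and $\psi$ has height $n-2$. So $k_++k_-$ is odd. If $k_-$ is odd then $\epsilon(\psi)=\mu$, by Lemma \ref{L:odd}.

Suppose that $k_+$ is odd. Then $\epsilon(\psi)=+1$, and we must show that $\mu=+1$. If $X_\psi$ vanished on $D\backslash C$, we would have $k_+=2\langle X_\psi,1_D\rangle$. So $D$ is semidihedral and $V=\langle z,b\rangle$ is essential. As $\mu\ne0$, $E$ has type II.

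We now adapt an argument from \cite{S2}. The block $B_V$ is nilpotent, with defect pair $(V,V\langle e\rangle)$ by Lemma \ref{L:local}. By Lemma \ref{L:nilpotent}, its function $w$ on $V$ is non-zero only at $e^2$. This function is invariant under $\op{N}_G(V,B_V)$, which is transitive on the involutions of $V$. So $e^2=1$, and $\mu=+1$.
\end{proof}

The smallest quaternion group needs only a short argument.

\begin{Proposition}\label{P:Q8}
Suppose that $D\cong Q_8$, with non-linear irreducible character $\lambda$. Then each real character of height $1$ in $B$ has indicator $\epsilon_{E/D}(\lambda)$. If $B$ is not nilpotent, it has as many non-real characters of height $1$ as of height $0$.
\end{Proposition}
\begin{proof}
A column at an element of order $4$ has norm $4$, and is non-zero on the four characters of height $0$. So if $\chi$ has height $1$, then $X_\chi$ vanishes off $Z$. Thus $X_\chi=k_+1_Z{\uparrow^D}+k_-\lambda$. As $4k_++2k_-\equiv2\Mod4$, the first claim follows from Lemma \ref{L:parity}.

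If $B$ is not nilpotent, it has the decomposition matrix of $\op{SL}_2(3)$ or $\op{SL}_2(5)$; see \cite{Mac}. In both matrices the rows are distinct. Each non-trivial involutory symmetry of the columns moves exactly two rows of each height.
\end{proof}

The indicators in height $0$ for $Q_8$ were found in \cite{S2}. So this completes that case.

\section{Passing from $B$ to the centralizer of an involution}\label{S:special}

From now on $n\geq4$, $\mu=0$ and $B$ has a special character. So $D$ is semidihedral and $E$ has type I, or $D$ is quaternion and $E$ has type II.

We use bars for images modulo $Z$. Then $\ov D$ is dihedral of order $2N$, where $N=2^{n-2}$, and $\ov E=\ov D\times\langle\ov e\rangle$. Call an outer involution of $\ov E$ {\em positive} if its lifts to $E$ have square $1$. There are four classes of outer involutions, represented by $\ov e$, $\ov{ce}$, $\ov{be}$ and $\ov{abe}$, and of sizes $1,1,N/2,N/2$. We have
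$$
(ce)^2=ze^2,\qquad(abe)^2=z(be)^2.
$$
So exactly one small class and one large class are positive.

In the semidihedral case $e$ centralizes $U=\langle c,ab\rangle$, and $(be)^2=e^2$. In the quaternion case $e$ centralizes $\langle c,b\rangle$ and $(abe)^2=e^2$, while $ce$ centralizes $\langle c,ab\rangle$ and $(be)^2=(ce)^2$. This proves the following. If $\{x,x'\}=\{b,ab\}$ and $U=\langle c,x'\rangle\cong Q_8$, then
\begin{equation}\label{E:omega}
\omega_U=+1\quad\mbox{if and only if}\quad\ov{xe}\ \mbox{is positive.}
\end{equation}
In particular $\sum\omega_U=0$ if there are two essential classes of quaternion subgroups.

\begin{proof}[Proof of part (iv) of Theorem \ref{T:main}]
Here $z$ is central in $G$. The block $\ov B$ of $\ov G$ has dihedral defect group $\ov D$, fusion system $\cF/Z$ and $\ell(\ov B)=\ell(B)$. By \eqref{E:rows}, the characters of height $0$ and the $\chi_\lambda$ with $\lambda$ unfaithful have $z$ in their kernels. They exhaust $\op{Irr}(\ov B)$, which has $2^{n-3}+3$ elements.

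The non-trivial $\ov B$-subsections are represented by the $\ov a^j$ with $1\leq j<N/2$, by $\ov c$ and, if $\ell(B)=2$, by one element $\ov x$ with $x\in\{b,ab\}$. Their blocks are nilpotent, with defect groups of orders $N$, $2N$ and $4$, respectively.

\medskip
{\bf Step 1: the local numbers.} Let $\ov u$ be one of these elements. Let $L$ and $P$ be the preimages of $\op{C}_{\ov G}(\ov u)$ and $\op{C}_{\ov E}(\ov u)$. The block $A$ of $L$ covering $B_u$ dominates $\ov B_{\ov u}$. So it is nilpotent, with defect group $P\cap D$. By Lemma \ref{L:local}, applied to $R=\langle u,z\rangle$, it has defect pair $(P\cap D,P)$. Then $\ov B_{\ov u}$ has defect pair $(\ov{P\cap D},\ov P)$. So by \eqref{E:Brauer} and Lemma \ref{L:nilpotent}, the function $w$ of $\ov B$ is given by
\begin{equation}\label{E:w}
w(\ov u)=\left\{\begin{array}{ll}2,&\mbox{if $\ov u\in\langle\ov a^2\rangle$,}\\0,&\mbox{otherwise.}\end{array}\right.
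\end{equation}

Let $\pi$ be the permutation character of $\ov G$ acting by conjugation on $\{gZ\mid g^2=1\}$. If $y\in L$ has odd order, then
$$
2\pi(\ov u\,\ov y)=|\{g\in\op{C}_L(y)\mid g^2=1\}|=|\{g\in L\mid g^2=y\}|=\sum_{\chi\in\op{Irr}(L)}\epsilon(\chi)\chi(y).
$$
Apply Lemma \ref{L:nilpotent} to $A$, at the identity element. It shows that $2d^{\ov u}(\pi)$ is the number of outer involutions in $P$. So $d^{\ov u}(\pi)$ is the number of positive outer involutions in $\op{C}_{\ov E}(\ov u)$. Using \eqref{E:omega}, we get
\begin{equation}\label{E:pi}
d^{\ov a^j}(\pi)=1\quad(1\leq j<N/2),\qquad d^{\ov c}(\pi)=1+N/2,\qquad d^{\ov x}(\pi)=2+\omega_U.
\end{equation}

\medskip
{\bf Step 2: the character $\theta$.} In this step $\theta_j$ and $s_{\ov u}$ refer to \eqref{E:rows} for $\ov B$. By (i), all characters of height $1$ in $\ov B$ have indicator $+1$. So for $1\ne\ov u\in\langle\ov a^2\rangle$, equation \eqref{E:w} reads
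$$
s_{\ov u}\left(\epsilon(\theta_1+\theta_2+\theta_3+\theta_4)-2\right)=2.
$$
Thus $s_{\ov u}$ takes a constant value $s$ on these elements. The members of one of the two pairs therefore have number $s$ at every non-trivial element of $\ov C$. Let $\theta$ be $s$ times a member of this pair. If $\ell(B)=2$, choose the member so that $d^{\ov x}(\theta)=1$. This gives all the characters $\theta$ which are described in the theorem.

The inflations of the $\theta_j$ satisfy \eqref{E:pairs} for the ordinary columns. So \eqref{E:special} holds for them. Hence each special character has $\psi^0=\pm(\theta-\theta')^0$, for some $\theta'=s\theta_j\ne\theta$. At the non-trivial subsections, $\theta'$ differs from $\theta$ only by a sign at $\ov x$ if $\ell(B)=2$. If $\ell(B)=3$, it differs only by a sign at the $N/4$ classes of generators of $\ov C$. In both cases these subsections contribute $1/2$ to $\langle\theta-\theta',\theta\rangle=1$. So $\langle\theta-\theta',\theta\rangle^0=1/2$, the inner product being taken in $\ov G$. Thus
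\begin{equation}\label{E:kappa}
\psi^0=\kappa_\psi(\theta-\theta')^0,\qquad\langle\psi,\theta\rangle^0=\kappa_\psi/2.
\end{equation}

\medskip
{\bf Step 3: integrality.} If the special characters are not real, there are two of them, and both sides of the required equality are $0$. So we assume that they are real. Then $\epsilon(\theta)=\pm1$, by (ii).

Put $T=\sum\epsilon(\chi)\chi$, summed over $\op{Irr}(\ov B)$. By \eqref{E:w}, the non-trivial subsections contribute
$$
\left(\frac N4-1\right)\frac2N+\frac2{2N}=\frac12-\frac1N
$$
to $\langle T,\theta\rangle=\epsilon(\theta)$. So $\langle T,\theta\rangle^0=\epsilon(\theta)-\frac12+\frac1N$.

On $2$-regular elements, $2\pi$ agrees with $\sum\epsilon(\chi)\chi$, summed over $\op{Irr}(G)$. As $\mu=0$, the part of this sum which belongs to $B$ is $T+\sum_\psi\epsilon(\psi)\psi$. So by \eqref{E:kappa}
$$
\langle\pi,\theta\rangle^0=\frac{\epsilon(\theta)}2-\frac14+\frac1{2N}+\frac14\sum_\psi\kappa_\psi\epsilon(\psi).
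$$
Put $r=2+\omega_U$ if $\ell(B)=2$, and $r=0$ if $\ell(B)=3$. By \eqref{E:pi}, the non-trivial subsections contribute
$$
\frac{N/2-1}{N}+\frac{1+N/2}{2N}+\frac r4=\frac34-\frac1{2N}+\frac r4
$$
to $\langle\pi,\theta\rangle$. Adding the last two displays, we get
$$
\langle\pi,\theta\rangle=\frac{\epsilon(\theta)+1}2+\frac14\Bigl(r+\sum_\psi\kappa_\psi\epsilon(\psi)\Bigr).
$$
The left hand side is an integer. So $\sum\kappa_\psi\epsilon(\psi)\equiv-r\Mod4$. If there is one special character, this says that $\kappa_\psi\epsilon(\psi)=\omega_U$. If there are two, it says that the sum is $0$, which equals $\sum\omega_U$.
\end{proof}

It remains to return from $B_z$ to $B$. Let $\op{Irr}_0$ denote the set of characters of height $0$.

\begin{Theorem}\label{T:passing}
Suppose that $\mu=0$. Given the indicators in $B_z$ and those of the non-special characters in $B$, the indicators of the special characters in $B$ are the unique solution of \eqref{E:Brauer} at $u=z$.

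If $B$ has just one special character $\psi$, let $\theta$ be as in Theorem \ref{T:main}(iv) for $B_z$, and choose the sign of $\beta$ so that $\beta(\theta^0)=1$. Then $\beta(\psi^{(z)})=\pm2$, and
$$
\epsilon(\psi)\,\beta(\psi^{(z)})=\sum_{\chi'\in\op{Irr}_0(B_z)}\beta(\chi'^0)-\sum_{\chi\in\op{Irr}_0(B)}\beta(\chi^{(z)})-2\omega_U.
$$
\end{Theorem}
\begin{proof}
Suppose that there is one special character. Then all characters of height $0$ in $B$ and $B_z$ have indicator $+1$, by Theorem \ref{T:main}(ii). Apply $\beta$ to \eqref{E:Brauer} at $z$. The characters of height $1$ drop out of both sides, by Lemma \ref{L:beta}. The special character $\psi'$ of $B_z$ is not trivial on $z$. So by \eqref{E:kappa} and Theorem \ref{T:main}(iv), it contributes
$$
-\epsilon(\psi')\beta(\psi'^0)=-2\kappa_{\psi'}\epsilon(\psi')=-2\omega_U.
$$
This proves the formula, and with it the uniqueness.

If there are two special characters, $D$ is quaternion. We must show that $\psi_1^{(z)}$ and $\psi_2^{(z)}$ are linearly independent. Suppose that a linear combination $\Psi$ of $\psi_1$ and $\psi_2$ has $\Psi^{(z)}=0$. Then $\Psi$ vanishes on all $2$-singular elements. So $\langle\Psi,\theta_j\rangle^0=\langle\Psi,\theta_j\rangle=0$ for each $j$. By \eqref{E:special}, $\Psi^0$ is a linear combination of the $\theta_j^0$. Hence $\langle\Psi,\Psi\rangle=\langle\Psi,\Psi\rangle^0=0$, and $\Psi=0$.
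\end{proof}

\begin{thebibliography}{Mac}
\bibitem[B1]{B1} R. Brauer, Some applications of the theory of blocks of characters of finite groups III, J. Algebra 3 (1966), 225--255.
\bibitem[B2]{B2} R. Brauer, On blocks and sections in finite groups II, Amer. J. Math. 90 (1968), 895--925.
\bibitem[B3]{B3} R. Brauer, On $2$-blocks with dihedral defect groups, Symposia Mathematica XIII, Academic Press, 1974, 367--393.
\bibitem[BP]{BP} M. Brou\'e, L. Puig, A Frobenius theorem for blocks, Invent. Math. 56 (1980), 117--128.
\bibitem[E]{Er} K. Erdmann, Blocks of Tame Representation Type and Related Algebras, Lecture Notes in Math. 1428, Springer, 1990.
\bibitem[G1]{G1} R. Gow, Real-valued and $2$-rational group characters, J. Algebra 61 (1979), 388--413.
\bibitem[G2]{G2} R. Gow, Real $2$-blocks of characters of finite groups, Osaka J. Math. 25 (1988), 135--147.
\bibitem[KM]{KM} R. Kessar, G. Malle, Quasi-isolated blocks and Brauer's height zero conjecture, Ann. of Math. 178 (2013), 321--384.
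\bibitem[L]{L} M. Linckelmann, The Block Theory of Finite Group Algebras I, II, Cambridge University Press, 2018.
\bibitem[Mac]{Mac} N. Macgregor, Morita equivalence classes of tame blocks of finite groups, J. Algebra 608 (2022), 719--754.
\bibitem[M1]{M1} J. Murray, Strongly real $2$-blocks and the Frobenius-Schur indicator, Osaka J. Math. 43 (2006), 201--213.
\bibitem[M2]{M2} J. Murray, Components of the involution module in blocks with cyclic or Klein-four defect group, J. Group Theory 11 (2008), 43--62.
\bibitem[M3]{M3} J. Murray, Real subpairs and Frobenius-Schur indicators of characters in $2$-blocks, J. Algebra 322 (2009), 489--513.
\bibitem[M4]{M4} J. Murray, Frobenius-Schur indicators of characters in blocks with cyclic defect, arXiv:1901.06297.
\bibitem[O]{O} J. B. Olsson, On $2$-blocks with quaternion and quasidihedral defect groups, J. Algebra 36 (1975), 212--241.
\bibitem[S1]{S1} B. Sambale, Real characters in nilpotent blocks, arXiv:2301.13440.
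\bibitem[S2]{S2} B. Sambale, Real blocks with dihedral defect groups revisited, arXiv:2304.14639.
\end{thebibliography}

\end{document}
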